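\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dev}{dev}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dTV}{d_{\mathrm{TV}}}

\begin{document}

\title[Universality of the Gumbel to Tracy-Widom transition]
{Universality of the transition from Gumbel to Tracy-Widom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The eigenvalues of the random matrix model of Moshe, Neuberger and Shapiro are distributed as
$N$ free fermions in a harmonic trap. At the edge of its grand canonical version, Johansson found
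a family of determinantal processes leading from Gumbel to Tracy-Widom statistics. We keep the
number of particles fixed, allow a general trap, and give a necessary and sufficient condition on
the trap for this family to describe the rightmost particles at all temperatures. The convergence
is then in total variation and uniform in the temperature. The condition holds for $|x|^p$, $p>0$,
and for all confining polynomials. We also obtain the complete edge phase diagram of the matrix
model, and edge universality at positive temperature in any dimension. One ingredient is a bound of
optimal order, valid for every Hermitian determinantal process, on the local effect of conditioning
on the number of particles.
\end{abstract}

\maketitle

\section{Introduction and results}\label{sect1}

\subsection{Introduction}

Johansson \cite{Jo} introduced a family of determinantal processes whose last particle
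distributions $F_\alpha$, $0<\alpha<\infty$, join the Gumbel distribution to the Tracy-Widom
distribution. He obtained the kernel as an edge limit in a grand canonical version of the matrix
model of Moshe, Neuberger and Shapiro \cite{MNS}, the MNS-model. The family has since appeared in
the KPZ equation \cite{ACQ} and in periodic Schur processes \cite{BB}, and it gives the fixed time
distributions of the periodic Airy line ensembles \cite{DSYZ}.

For the matrix model itself, which is not determinantal, Liechty and Wang \cite{LW} found the limit
of the largest eigenvalue in two regimes of the temperature. Both \cite{Jo} and \cite{LW} concern
fermions in a harmonic trap, where the eigenfunctions are explicit. Dean, Le Doussal, Majumdar and
Schehr \cite{DLMS} predicted, by a non-rigorous path integral argument, that the edge limit does not
depend on the trap as long as it is smooth, in any dimension. At zero temperature this was proved for
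$C^\infty$ potentials by Deleporte and Lambert \cite{DL}. We know of no proof at positive
temperature.

In this paper we prove the prediction. In one dimension we also answer a more demanding question:
for which traps are the rightmost of $N$ particles described by Johansson's family
\emph{whatever the temperature}?

\subsection{The ensembles}

Call a function $V$ on $\R^d$ \emph{confining} if it is continuous and bounded below, and
$e^{-\beta V}$ is integrable for every $\beta>0$. Let $H=-\hbar^2\Delta+V$. Then $e^{-\beta H}$ is
trace class.

\noindent
(1) {\it The canonical ensemble}. The positions of $N$ free fermions at inverse temperature $\beta$
have the distribution $\PP_{N,\beta}$ with density
\begin{equation}\label{can}
\frac1{Z_N}\det\big(e^{-\beta H}(x_i,x_j)\big)_{1\le i,j\le N}.
\end{equation}
When $d=1$ we label them so that $x_1>x_2>\dots>x_N$.

\noindent
(2) {\it The grand canonical ensemble}. This is the determinantal process with kernel
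\begin{equation}\label{gc}
K=(1+e^{\beta(H-\mu)})^{-1}.
\end{equation}
Conditioned to have $N$ points it has the law $\PP_{N,\beta}$, for every $\mu$; see \cite{Jo}.
Given $N$ and $\beta$, we fix $\mu$ by $\Tr K=N$.

\noindent
(3) {\it The MNS-model}. This is the measure on $N\times N$ Hermitian matrices $M$ with density
proportional to $e^{-\Tr M^2}\int_{U(N)}e^{-g\Tr([U,M][U,M]^*)}dU$, $g>0$. Its eigenvalue density is
proportional to $\det(e^{-(x_i^2+x_j^2)/2-g(x_i-x_j)^2})$, \cite{MNS}. Write $g=q/(1-q)^2$,
$q=e^{-\gamma}$, $\gamma>0$. By Mehler's formula this density is (\ref{can}) with
\begin{equation}\label{mns}
V(x)=x^2,\qquad \hbar=\tanh(\gamma/2),\qquad \beta=\gamma/2\hbar .
\end{equation}

\subsection{The interpolating process}

For $0<\alpha<\infty$ let $\Xi_\alpha$ be the determinantal process on $\R$ with Johansson's kernel
\begin{equation}\label{M}
M_\alpha(u,v)=\int_{\R}\frac{\Ai(u+s)\Ai(v+s)}{1+e^{-\alpha s}}\,ds .
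\end{equation}
As an operator, $M_\alpha=(1+e^{\alpha(-\partial^2+u)})^{-1}$. For $\alpha=\infty$ we read
$(1+e^{\alpha\lambda})^{-1}$ as the indicator of $\lambda<0$, so that $\Xi_\infty$ is the Airy point
process. Let $\Xi_0$ be the Poisson process with density $e^{-u}$. We write
$\zeta_1^\alpha>\zeta_2^\alpha>\dots$ for the points of $\Xi_\alpha$ and $F_\alpha$ for the
distribution function of $\zeta_1^\alpha$. Thus $F_0$ is the Gumbel distribution and $F_\infty$ the
Tracy-Widom distribution.

\subsection{The edge at all temperatures}

Let $d=1$ and $\hbar=1$. A \emph{trap} is a confining $V$ which is strictly increasing on
$[0,\infty)$, has $V(0)=0$, and satisfies
\begin{equation}\label{left}
V(-x)\ge V(cx)-C,\qquad x\ge0,
\end{equation}
for some $c,C>0$. Since we may translate $V$ and add a constant to it, monotonicity is only needed
near $+\infty$. Condition (\ref{left}) prevents the gas from escaping to the left at high
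temperature. Consider the following two conditions.

\smallskip
\noindent
(R1) There is a $\Lambda>1$ such that $V(\Lambda x)\ge2V(x)$ for all large $x$.

\smallskip
\noindent
(R2) Along every sequence of pairs $x,h>0$ such that $h/x\to0$ and
$\liminf h^2(V(x+h)-V(x-h))>0$, we have
\[
\frac{V(x+h)-V(x)}{V(x)-V(x-h)}\to1 .
\]

\begin{theorem}\label{main}
For a trap $V$ the following are equivalent.

{\rm(a)} $V$ satisfies {\rm(R1)} and {\rm(R2)}.

{\rm(b)} There are $x_0\in\R$ and $\ell,\alpha\in(0,\infty)$, depending on $N$ and $\beta$, such that
for every $k$, under $\PP_{N,\beta}$,
\begin{equation}\label{unif}
\lim_{N\to\infty}\ \sup_{0<\beta<\infty}\
\dTV\Big(\Big(\frac{x_j-x_0}{\ell}\Big)_{j\le k},\ (\zeta_j^\alpha)_{j\le k}\Big)=0 .
\end{equation}

{\rm(c)} Every sequence of pairs $(N,\beta)$ with $N\to\infty$ has a subsequence along which, after
increasing affine changes of variable, $(x_j)_{j\le k}$ converges in distribution to
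$(\zeta^\alpha_j)_{j\le k}$ for all $k$, for some $\alpha\in[0,\infty]$.
\end{theorem}

Here $\dTV$ is the total variation distance between the laws. In particular, under (a),
\[
\sup_{\beta}\ \sup_t\big|\PP_{N,\beta}[x_1\le x_0+\ell t]-F_\alpha(t)\big|\to0 .
\]

The constants in (b) come from replacing $V$ by one of its chords. For $a\ge0$ let $b=b(a)>0$ be the
unique solution of
\begin{equation}\label{defb}
V(a+b)-V(a)=\max(b^{-2},\beta^{-1}),
\end{equation}
and let $a$ be any solution of
\begin{equation}\label{defa}
V(a)=\mu+\beta^{-1}\log_+\big(b(a)/\sqrt\beta\big).
\end{equation}
We will see that one exists when $N$ is large. If $F=(V(a+b)-V(a))/b$ is the slope of the chord, we
can take
\begin{equation}\label{const}
x_0=a-(V(a)-\mu)/F,\qquad \ell=F^{-1/3},\qquad \alpha=\beta F^{2/3}.
\end{equation}

Condition (a) holds if $V'$ is regularly varying at $+\infty$ with index greater than $-1$. This
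includes $|x|^p$ for all $p>0$ and every confining polynomial. Smoothness is not what decides the
matter. The condition holds for $x^2+\frac12\sin x^2$, whose oscillations are too fine for the
particles to resolve. It fails for $x^2+x\sin x$, for $\cosh x-1$ and for $\log^2(1+x^2)$.
Sufficiency will be proved in section \ref{sect5} and necessity in section \ref{sect6}.

\subsection{The MNS-model}

For the matrix model the constants are explicit. Up to subsequences, the two cases of the next
theorem cover all choices of the coupling.

\begin{theorem}\label{thmMNS}
Let $x_1>x_2>\dots$ be the eigenvalues of the $N\times N$ MNS-model with $\gamma=\gamma_N$, and fix
$k$.

{\rm(i)} Suppose that $\gamma N^{1/3}\to\alpha\in(0,\infty]$. With $\hbar$ as in (\ref{mns}), put
$a=\sqrt{2\hbar N}$ and $b=\sqrt{\hbar/2}\,N^{-1/6}$. Then $((x_j-a)/b)_{j\le k}$ converges in total
variation to $(\zeta_j^\alpha)_{j\le k}$.

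{\rm(ii)} Suppose that $\gamma N^{1/3}\to0$. Put
\[
L=\log\frac{e^{\gamma N}-1}{\gamma},\qquad a=\sqrt L-\frac{\log(4\pi L)}{4\sqrt L},\qquad
b=\frac1{2\sqrt L}.
\]
Then $((x_j-a)/b)_{j\le k}$ converges in total variation to $(\zeta_j^0)_{j\le k}$.
\end{theorem}

So throughout the regime (ii) the largest eigenvalues behave like the largest among
$(e^{\gamma N}-1)/\gamma$ independent $N(0,1/2)$ variables. Convergence in distribution of $x_1$ for
fixed $\gamma$ and for $\gamma=\alpha N^{-1/3}$ is due to \cite{LW}. The grand canonical kernel was
treated in \cite{Jo} for $\gamma=\alpha N^{-1/3}$ and $\gamma=1/cN$. The proof is in section
\ref{sect4}.

\subsection{Higher dimensions}

The prediction of \cite{DLMS} for the local edge process holds as soon as the potential has one
continuous derivative near the point considered.

\begin{theorem}\label{thmd}
Let $V$ be confining on $\R^d$ and $C^1$ near $x_*$, with $\nabla V(x_*)=(F,0,\dots,0)$, $F>0$. Let
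$N\to\infty$ and $\hbar\to0$ in such a way that $\mu\to V(x_*)$ and
$\beta(\hbar F)^{2/3}\to\alpha\in(0,\infty]$. Choose $a_N\to x_*$ with $V(a_N)=\mu$, and put
$\ell=(\hbar^2/F)^{1/3}$. Then, under $\PP_{N,\beta}$, the process $\{(x_j-a_N)/\ell\}$ converges in
total variation on every bounded set to the determinantal process with kernel
$(1+e^{\alpha(-\Delta+u_1)})^{-1}$.
\end{theorem}

This will be proved in section \ref{sect3}.

\subsection{Equivalence of ensembles}

We pass from (\ref{gc}) to (\ref{can}) by a general inequality, proved in section \ref{sect2}. Let
$X$ be a locally compact Polish space with a Radon measure. Write $\chi_A$ for multiplication by the
indicator of $A$, and $\|\cdot\|_p$ for the Schatten norms.

\begin{theorem}\label{thmeq}
Let $\xi$ be a determinantal process on $X$ with Hermitian kernel $0\le K\le1$, where $\Tr K=N$ is an
integer. Let $\xi^N$ be $\xi$ conditioned to have $N$ points. For a Borel set $A$ put
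\[
\sigma^2=\Tr K(1-K),\qquad \tau_A=\Tr\chi_AK(1-K)\chi_A .
\]
Then, with an absolute constant $C$,
\begin{equation}\label{eq}
\dTV(\xi^N\cap A,\ \xi\cap A)\le\frac{C\,\tau_A}{1+\sigma^2}.
\end{equation}
\end{theorem}

The expected number of points in $A$ may be arbitrarily large. Barthelm\'e, Amblard and Tremblay
\cite{BAT} compared correlation functions of a fixed order for $\xi^N$ and $\xi$ on finite sets, when
$\sigma\to\infty$. For independent variables conditioned on their sum, bounds of the type (\ref{eq})
go back to Diaconis and Freedman \cite{DF}.

\begin{remark}
The order of (\ref{eq}) cannot be improved in general. Take $K=(N/m)I$ on $m$ sites, let $A$ contain
a fraction $\eta\ge1/N$ of them, and let $m\to\infty$. Then $\tau_A/(1+\sigma^2)\le\eta$. The numbers
of points in $A$ become binomial and Poisson, and these laws are at distance at least $\eta/32$,
\cite{BH}.
\end{remark}

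\begin{remark}
We obtain no rate of convergence in theorems \ref{main}--\ref{thmd}, whereas \cite{DL} gives one for
the kernel at zero temperature. For $d\ge2$ we do not treat the outermost particle.
\end{remark}

\section{The canonical and the grand canonical process}\label{sect2}

As in \cite{DLMS} and \cite{LW}, we write the canonical ensemble as an integral over a complex
fugacity. This produces determinantal measures with complex kernels, and we need to bound their total
variation. We do this in the exterior algebra $\bigoplus_k\Lambda^k\mathbb C^m$.

For an $m\times m$ matrix $L$ let $\Gamma(L)=\bigoplus_k\Lambda^kL$. The map $\Gamma$ is
multiplicative and $\Tr\Gamma(L)=\det(1+L)$. For $u\in\mathbb C^m$ let $c_u^*=u\wedge\cdot\,$, with
adjoint $c_u$. We have $\|c_u\|=|u|$ and
\begin{gather*}
c_uc_w^*+c_w^*c_u=u^*w,\qquad \Gamma(L)c_u^*=c_{Lu}^*\Gamma(L),\qquad
c_u\Gamma(L)=\Gamma(L)c_{L^*u},\\
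\Gamma(L+wv^*)=\Gamma(L)+c_w^*\Gamma(L)c_v .
\end{gather*}
For a complex matrix $K$ with $1-K$ invertible put
\[
\rho(K)=\det(1-K)\,\Gamma(L),\qquad L=K(1-K)^{-1}.
\]
If $0\le K<1$, then $\rho(K)\ge0$, $\Tr\rho(K)=1$, and the diagonal entries $\det(1-K)\det L_J$ of
$\rho(K)$ are the probabilities of the configurations $J$ in the determinantal process with kernel $K$.
Recall that the trace norm of a matrix bounds the $\ell^1$ norm of its diagonal.

\begin{lemma}\label{lemD}
The map $\rho$ extends to a polynomial on all complex matrices. For each $u$ there is a linear map
$\cD_u$, independent of $K$ and of norm at most $4|u|^2$ with respect to $\|\cdot\|_1$, such that
\begin{equation}\label{rank1}
\rho(K+zuu^*)=(1+z\cD_u)\rho(K),\qquad z\in\mathbb C .
\end{equation}
\end{lemma}

\begin{proof}
Define $\cD_u\rho=Yc_u-c_uY$, where $Y=c_u^*\rho+\rho c_u^*$. The norm bound is clear. Let
$\rho=\rho(K)$, $w=(1+L)u$, $v=(1+L^*)u$ and $r=u^*w$. When $K$ is replaced by $K+zuu^*$, $zr\ne1$,
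the number $\det(1-K)$ is multiplied by $1-zr$, and $L$ becomes $L+zwv^*/(1-zr)$. Hence
\[
\rho(K+zuu^*)=(1-zr)\rho+z\,c_w^*\rho c_v .
\]
Now $Y=c_w^*\rho$, so
$c_w^*\rho c_v=Yc_u+c_w^*c_u\rho=Yc_u+r\rho-c_uY$. This is (\ref{rank1}) wherever both sides are
defined. The matrices $uu^*$ span all matrices, so iteration of (\ref{rank1}) from $K=0$ shows that
$\rho$ is a polynomial. The identity extends by continuity.
\end{proof}

A derivative formula of this kind for Hermitian kernels, and a sharp form of the bound (\ref{lip})
below, are given in \cite{BMEL}.

\begin{lemma}\label{lemchi}
Let $K$ be Hermitian, $0<K<1$, and $S=K(1-K)$. For every complex matrix $Q$,
\[
\|\rho(K+Q)\|_1^2\le\det(1+TT^*)\le e^{\|T\|_2^2},\qquad T=S^{-1/4}QS^{-1/4}.
\]
\end{lemma}

\begin{proof}
Put $K'=K+Q$, $\rho=\rho(K)$ and $\rho'=\rho(K')$. By continuity we may assume that
$L'=K'(1-K')^{-1}$ exists. Since $\|\rho^{1/4}\|_4=1$, H\"older's inequality gives
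\begin{align*}
\|\rho'\|_1^2&\le\|\rho^{-1/4}\rho'\rho^{-1/4}\|_2^2
=\frac{|\det(1-K')|^2}{\det(1-K)}\det\big(1+L^{-1/2}L'L^{-1/2}L'^*\big)\\
&=\det(S^{-1/2})\det\big((1-K')L^{1/2}(1-K')^*+K'L^{-1/2}K'^*\big).
\end{align*}
We have $(1-K)L^{1/2}=KL^{-1/2}=S^{1/2}$ and $L^{1/2}+L^{-1/2}=S^{-1/2}$. So the terms linear in $Q$
and $Q^*$ cancel, and the last matrix equals $S^{1/2}+QS^{-1/2}Q^*$.
\end{proof}

General spaces are reduced to finite sets by the transference argument of \cite{Ly}. The total
variation distance between two finite point processes on $A$ is the supremum, over finite partitions
$A_1,\dots,A_r$ of $A$, of the distance between the vectors of counts. Put $A_0=X\setminus A$. If $K$
is trace class, the counts in $A_0,\dots,A_r$ have generating function
$\det(1+\sum_i(z_i-1)\chi_{A_i}K)$. Take an orthonormal basis of $L^2(X)$ made of bases of the spaces
$L^2(A_i)$. The matrix of $K$ in this basis defines a determinantal process on the index set, with the
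same generating function and the same $\sigma$ and $\tau_A$. On a countable set, total variation
distance is the supremum of the distances on finite subsets. Thus it is enough to prove (\ref{eq}) for
countable $X$ and finite $A$.

The same reduction applies to processes $\xi,\xi'$ with Hermitian kernels $K,K'$ whose restrictions to
$A$ are trace class. Expanding the difference of the kernels in eigenvectors and using (\ref{rank1})
we get
\begin{equation}\label{lip}
\dTV(\xi\cap A,\xi'\cap A)\le\exp\big(4\|\chi_A(K-K')\chi_A\|_1\big)-1 .
\end{equation}

\begin{proof} (Theorem \ref{thmeq}).
Let $X$ be countable and $A$ finite, and write $\tau=\tau_A$. We may assume that
$\tau\le(1+\sigma^2)/40$, since otherwise (\ref{eq}) is trivial. Let $K=\sum_np_n\psi_n\psi_n^*$ be the
spectral decomposition, $s_n=p_n(1-p_n)$, and let $u_n$ be the restriction of $\psi_n$ to $A$. Then
$\sigma^2=\sum s_n$, $\tau=\sum s_n|u_n|^2$, and the restriction of $K$ to $A$ is
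$K_A=\sum p_nu_nu_n^*$.

By \cite[Theorem 7]{HKPV}, $\xi$ is the mixture of the determinantal processes with kernels
$\sum I_n\psi_n\psi_n^*$, where the $I_n$ are independent Bernoulli variables with means $p_n$, and its
number of points is $\cN=\sum I_n$. If a finite sum of independent Bernoulli variables has integer mean,
the mean is a mode, \cite{Da}. This extends to $\cN$, as one sees by replacing the tail of the sum by a
single Bernoulli variable with the same mean. By Chebyshev's inequality, therefore,
\begin{equation}\label{mode}
\PP[\cN=N]\ge c/(1+\sigma).
\end{equation}
Put $\rho_0=\rho(K_A)$, $\varphi(\theta)=\EE\,e^{i\theta(\cN-N)}$ and
$R(\theta)=\EE\,e^{i\theta(\cN-N)}\rho(\sum I_nu_nu_n^*)$. The diagonal of
$(2\pi)^{-1}\int_{-\pi}^\pi(R-\varphi\rho_0)\,d\theta$ is $\PP[\cN=N]$ times the difference of the two
laws in (\ref{eq}). By (\ref{mode}) it suffices to show that
\begin{equation}\label{goal}
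\Big\|\int_{-\pi}^\pi\big(R(\theta)-\varphi(\theta)\rho_0\big)\,d\theta\Big\|_1\le
\frac{C\tau}{(1+\sigma)^3}.
\end{equation}

Write $\cD_n=\cD_{u_n}$ and $d_n=1+p_n(e^{i\theta}-1)$. By lemma \ref{lemD},
$\rho(\sum I_nu_nu_n^*)=\prod_n(1+(I_n-p_n)\cD_n)\rho_0$. Applied to $\rho_0$, the partial products have
trace norm one. By independence and bounded convergence,
\begin{equation}\label{prod}
R(\theta)=e^{-iN\theta}\prod_n\big(d_n+s_n(e^{i\theta}-1)\cD_n\big)\rho_0,\qquad
\varphi(\theta)=e^{-iN\theta}\prod_nd_n .
\end{equation}
Note that $|d_n|^2=1-4s_n\sin^2(\theta/2)$, whence $|\varphi(\theta)|\le e^{-\sigma^2\theta^2/5}$.

If $\pi/2\le|\theta|\le\pi$, then $|d_n|\le e^{-s_n}$. Expanding the product and using $s_n\le1/4$,
\[
\|R-\varphi\rho_0\|_1\le\prod_n\big(e^{-s_n}+8s_n|u_n|^2\big)-\prod_ne^{-s_n}
\le e^{-\sigma^2}(e^{11\tau}-1)\le C\tau e^{-\sigma^2/2}.
\]
This is consistent with (\ref{goal}).

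Now let $|\theta|\le\pi/2$, so that $|d_n|^2\ge1/2$. Put $y_n=(e^{i\theta}-1)/d_n$. Then
$|y_n|^2\le2\theta^2$ and $y_n=i\theta+O(\theta^2)$ uniformly in $n$. By (\ref{prod}) and (\ref{rank1}),
\[
R(\theta)=\varphi(\theta)f(1),\qquad f(t)=\rho(K_A+tQ),\qquad Q=\sum_ns_ny_nu_nu_n^* .
\]
Let $G$ be the matrix with columns $\sqrt{s_n}\,u_n$, and $B=GG^*$. Then $\Tr B=\tau$ and
$B=K_A-(K^2)_A\le K_A-K_A^2=:S$. If $S$ is invertible, then
\[
\|S^{-1/4}QS^{-1/4}\|_2^2\le2\theta^2\|S^{-1/4}G\|_4^4
=2\theta^2\Tr\big(S^{-1/2}BS^{-1/2}B\big)\le2\theta^2\tau ,
\]
and lemma \ref{lemchi} gives $\|f(t)\|_1\le e^{|t|^2\theta^2\tau}$ for all complex $t$. If $S$ is not
invertible we get the same bound on replacing $K_A$ by $\eta+(1-2\eta)K_A$, which increases $S$, and
letting $\eta\to0$. Cauchy's estimates on the circle $|t|=\max(2,(\theta^2\tau)^{-1/2})$ now give
\[
\|f(1)-f(0)-f'(0)\|_1\le C\theta^2\tau e^{4\theta^2\tau}.
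\]
Also $f'(0)=\sum s_ny_n\cD_n\rho_0=i\theta Z+O(\theta^2\tau)$, where $Z=\sum s_n\cD_n\rho_0$ does not
depend on $\theta$ and $\|Z\|_1\le4\tau$. Since $4\tau\le(1+\sigma^2)/10$, we obtain in trace norm
\[
R(\theta)-\varphi(\theta)\rho_0=i\theta\varphi(\theta)Z+O\big(\tau\theta^2e^{-\sigma^2\theta^2/10}\big).
\]
The error term integrates to $O(\tau(1+\sigma)^{-3})$. Finally $\varphi'/\varphi=i\sum s_ny_n$ has
imaginary part $O(\sigma^2\theta^2)$, so $|\operatorname{Im}\varphi|\le C\sigma^2|\theta|^3|\varphi|$. As
$\operatorname{Re}\varphi$ is even,
\[
\Big|\int_{-\pi/2}^{\pi/2}\theta\varphi(\theta)\,d\theta\Big|\le
C\int_{-\pi/2}^{\pi/2}\sigma^2\theta^4e^{-\sigma^2\theta^2/5}d\theta\le\frac C{(1+\sigma)^3}.
\]
This proves (\ref{goal}).
\end{proof}

\section{Local limits}\label{sect3}

In this section we show that convergence of rescaled potentials implies convergence of the point
processes. We allow limits that are not affine, since these are needed in section \ref{sect6}.

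Let $W_n$ be continuous functions on $\R$, each of which is bounded below or affine. We say that
$W_n\to W$ \emph{regularly} if the $W_n$ are uniformly bounded on compact sets, if for almost every $u$
we have $W_n(u_n)\to W(u)$ whenever $u_n\to u$, and if
\begin{equation}\label{low}
W_n(u)\ge c\,u_+^{\kappa}-C(1+u_-^{3/2})
\end{equation}
with $c,C>0$ and $0<\kappa\le1$ independent of $n$. Let $A=(s,\infty)$ be any half-line. By (\ref{low}),
\begin{equation}\label{dom}
W_n(u+z)\ge c\,u_+^\kappa-C_A(1+|z|^{3/2}),\qquad u\in A,\ z\in\R .
\end{equation}

Let $B$ be $\sqrt2$ times a standard Brownian bridge on $[0,1]$. By the Feynman-Kac formula \cite{Si},
the kernel of $\exp(t(\eps^2\Delta-W_n))$ on $\R^d$ is
\begin{equation}\label{FK}
\frac{e^{-|u-v|^2/4\eps^2t}}{(4\pi\eps^2t)^{d/2}}\
\EE\exp\Big(-t\int_0^1W_n\big(u+r(v-u)+\eps\sqrt t\,B_r\big)\,dr\Big).
\end{equation}
For affine $W_n$ the operator is unbounded, and (\ref{FK}) is the Airy function identity
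\cite[(2.1)]{Jo}. Since $\|B\|_\infty$ has Gaussian tails, (\ref{dom}) provides the domination in all
the limits of (\ref{FK}) below. Jensen's inequality in (\ref{FK}) gives the standard bound
\begin{equation}\label{GT}
\Tr e^{\eps^2\Delta-W}\le(4\pi\eps^2)^{-d/2}\int e^{-W}.
\end{equation}

The first proposition uses strong resolvent convergence, which was applied to projection kernels by
Borodin and Olshanski \cite{BO} and Bornemann \cite{Bo}. We combine it with (\ref{FK}) to get
convergence in trace norm.

\begin{proposition}\label{propQ}
Let $W_n\to W$ regularly, $H_n=-\Delta+W_n$ and $H_\infty=-\Delta+W$. Let
$\alpha_n\to\alpha\in(0,\infty]$, and if $\alpha=\infty$ assume that $0$ is not an eigenvalue of
$H_\infty$. Put $K_n=(1+e^{\alpha_nH_n})^{-1}$ and $K_\infty=(1+e^{\alpha H_\infty})^{-1}$. Then
\[
\chi_AK_n^j\chi_A\to\chi_AK_\infty^j\chi_A,\qquad j=1,2,
\]
in trace norm, and the determinantal processes converge in total variation on $A$. If $W$ is continuous
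almost everywhere, $K_\infty$ has a continuous real kernel.

The same is true in $\R^d$ for bounded $A$, with (\ref{low}) replaced by $W_n(u)\ge-C(1+|u|^{3/2})$.
\end{proposition}

\begin{proof}
Since $W$ is locally bounded and $W\ge-C(1+|u|^2)$, the operator $H_\infty$ is essentially self-adjoint
on $C_c^\infty$, \cite[Theorem X.38]{RS}. On this core $H_n\phi\to H_\infty\phi$. Hence
$g(H_n)\to g(H_\infty)$ strongly for bounded continuous $g$, \cite[Theorems VIII.25, VIII.20]{RS}, and
the spectral measures converge weakly. It follows that $g_n(H_n)\to g(H_\infty)$ strongly if the $g_n$
are continuous, uniformly bounded, and converge to $g$ locally uniformly, except possibly at one point
which is not an eigenvalue of $H_\infty$.

Fix $0<2t\le\inf\alpha_n$ and let $G_n(\lambda)=e^{2t\lambda}(1+e^{\alpha_n\lambda})^{-j}\in[0,1]$, with
limit $G$. Then $K_n^j\to K_\infty^j$ and $G_n(H_n)\to G(H_\infty)$ strongly. With $Y_n=e^{-tH_n}\chi_A$,
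\[
\chi_AK_n^j\chi_A=Y_n^*G_n(H_n)Y_n .
\]
The bridge spends no time in a given null set. So, by (\ref{dom}) and dominated convergence, $Y_n$
converges in Hilbert-Schmidt norm to the operator $Y$ whose kernel $Y_u(v)$, $u\in A$, is given by
(\ref{FK}) with $W$ in place of $W_n$ and $\eps=1$. For bounded $A$ the term $cu_+^\kappa$ in (\ref{dom})
is not needed. Hence $\chi_AK_n^j\chi_A\to Y^*G(H_\infty)Y$ in trace norm, and this limit must equal the
strong limit. Convergence in total variation follows from (\ref{lip}).

Finally, with $j=1$, $K_\infty(u,u')=\langle Y_u,G(H_\infty)Y_{u'}\rangle$. If $W$ is continuous almost
everywhere, then $u\mapsto Y_u\in L^2$ is continuous by dominated convergence.
\end{proof}

\begin{proposition}\label{propT}
Let $d=1$, $W_n\to W$ regularly and $\eps_n\to0+$. Put $L_n=\eps_ne^{\eps_n^2\partial^2-W_n}$ and
$K_n=L_n(1+L_n)^{-1}$. Then the determinantal process with kernel $K_n$ converges in total variation on
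$A$ to the Poisson process with density $w=(4\pi)^{-1/2}e^{-W}$, and
$\Tr\chi_AK_n(1-K_n)\chi_A\to\int_Aw$.
\end{proposition}

\begin{proof}
Let $g(u)=Ce^{-cu_+^\kappa}$, which is integrable on $A$. By (\ref{FK}) and (\ref{dom}), on $A$ we have
$L_n(u,u)\le g(u)$, $L_n(u,u)\to w(u)$ almost everywhere, and $(L_n^2)(u,u)\le\eps_ng(u)$. As operators,
$0\le L_n-K_n\le L_n^2$ and $K_n^2\le L_n^2$. Hence $K_n(u,u)\to w(u)$ in $L^1(A)$, and
\[
\|\chi_AK_n\chi_A\|_2^2\le\Tr\chi_AK_n^2\chi_A\to0 .
\]
This proves the last claim. It also shows that the correlation functions
$\varrho_{k,n}=\det(K_n(u_i,u_j))_{i,j\le k}$ converge locally in measure to $w^{\otimes k}$. By
Hadamard's inequality $\varrho_{k,n}\le g^{\otimes k}$. The inclusion-exclusion formula for the Janossy
densities bounds the total variation distance by
$\sum_k\frac{2^k}{k!}\|\varrho_{k,n}-w^{\otimes k}\|_{L^1(A^k)}$, which tends to $0$ by dominated
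convergence.
\end{proof}

\begin{proposition}\label{propC}
In either of the two propositions above, assume that $N_n=\Tr K_n$ is an integer. Assume also that
$\sigma_n^2=\Tr K_n(1-K_n)\to\infty$, or that $W$ is affine and not constant. Then the processes
conditioned to have $N_n$ points converge in total variation on $A$ to the same limit.
\end{proposition}

\begin{proof}
For each $A$ the quantity $\tau_A$ has a finite limit, so theorem \ref{thmeq} gives the result if
$\sigma_n\to\infty$. If $\alpha=\infty$, then $K_\infty$ is a projection, $\tau_A\to0$, and the theorem
applies again. In the remaining cases with $W$ affine, $\lim\tau_A$ is unbounded as $A$ increases. Indeed
$\int_\R w=\infty$ in proposition \ref{propT}. In proposition \ref{propQ}, $H_\infty$ has no eigenvalues,
so $K_\infty(1-K_\infty)$ is not compact and has infinite trace. Since $\sigma_n^2\ge\tau_A$, we get
$\sigma_n\to\infty$.
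\end{proof}

We note two facts for $d=1$. If the limit has infinitely many points, then convergence in total variation
on all half-lines implies convergence in total variation of the $k$ rightmost points. If $W$ is affine, it
is increasing by (\ref{low}), and the limit is an increasing affine image of one of the processes
$\Xi_\alpha$, $0\le\alpha\le\infty$.

\begin{proof} (Theorem \ref{thmd}).
In the variable $x=a_N+\ell u$ we have $\beta(H-\mu)=\beta(\hbar F)^{2/3}(-\Delta+W_N)$, where
$W_N(u)=(V(a_N+\ell u)-V(a_N))/F\ell$. Then $W_N(u)\to u_1$ locally uniformly. Also $W_N(u)\ge-C|u|$,
because $V$ is Lipschitz near $x_*$ and bounded below. Apply propositions \ref{propQ} and \ref{propC}.
\end{proof}

\section{The MNS-model}\label{sect4}

\begin{proof} (Theorem \ref{thmMNS}).
With the parameters (\ref{mns}), $\beta H$ has eigenvalues $\gamma(n+1/2)$, $n\ge0$. Comparing the sum
$N=\Tr K$ with an integral gives $|N-\gamma^{-1}\log(1+e^{\beta\mu})|\le1$. Therefore
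\begin{equation}\label{mu}
\beta\mu=\log(e^{\gamma N}-1)+O(\gamma+1/N).
\end{equation}
We use the variable $x=a+bu$.

In case (i), $\beta(H-\mu)=\gamma N^{1/3}(-\partial^2+W_N)$ with
\[
W_N(u)=u+\frac{u^2}{4N^{2/3}}+\frac{\gamma N-\beta\mu}{\gamma N^{1/3}} .
\]
The last term tends to $0$ by (\ref{mu}), so $W_N\to u$ regularly. Propositions \ref{propQ} and
\ref{propC} give the result.

In case (ii), $\log N\le L\le\gamma N+\log N$, so $L\to\infty$ and $\gamma^2L\to0$. Also
$\beta=1+O(\gamma^2)$. Put $\eps=\hbar\sqrt\beta/b=\gamma\sqrt{L/\beta}$, which tends to $0$. Then
$e^{-\beta(H-\mu)}=\eps\,e^{\eps^2\partial^2-W_N}$, where by (\ref{mu})
\[
W_N(u)=\beta(a+bu)^2-\beta\mu+\log\eps=\beta(a+bu)^2-L+\tfrac12\log L+o(1).
\]
Here $\beta a^2=L-\frac12\log(4\pi L)+o(1)$, $2\beta ab\to1$ and $\beta b^2\to0$. Hence
$W_N\to u-\frac12\log4\pi$ regularly, and propositions \ref{propT} and \ref{propC} give the limit $\Xi_0$.
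\end{proof}

\section{General traps: sufficiency}\label{sect5}

From now on $V$ is a trap and $\hbar=1$. For $x\ge0$ and $h>0$ put
\[
W_{x,h}(u)=\frac{V(x+hu)-V(x)}{V(x+h)-V(x)},\qquad \dev(x,h)=\max_{|u|\le2}|W_{x,h}(u)-u| .
\]
The function $\dev$ is continuous. The first two lemmas will also be used in section \ref{sect6}, where
at first we only have the following substitute for (R2).

\smallskip
\noindent
(R2$'$) For every $\eta>0$ there is a $\delta>0$ such that, for every $\delta'>0$ and all sufficiently
large $x$, $\dev(x,h)<\eta$ whenever $\delta'x\le h\le\delta x$.

\begin{lemma}\label{lemM}
Assume {\rm(R1)}, and either {\rm(R2)} or {\rm(R2$'$)}. Then for every $\eta>0$ there is a $C_\eta$ such
that
\begin{equation}\label{macro}
V(x)\le C_\eta\big(V(x+\eta x)-V(x)\big),\qquad x\ge\eta .
\end{equation}
\end{lemma}

\begin{proof}
By continuity and strict monotonicity it is enough to consider large $x$. Divide $[x,\Lambda x]$ into $m$
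intervals of equal length $h\le\eta x$. By (R1), the increment of $V$ over one of them is at least
$V(x)/m$. If $m$ is fixed large enough and $x$ is large, then under either hypothesis an increment which
is at least $h^{-2}$ is at most twice each of its neighbours. Since $2^{-m}V(x)/m\ge h^{-2}$ for large
$x$, induction shows that the first increment is at least $2^{-m}V(x)/m$.
\end{proof}

In particular $V(2x)\ge(1+c)V(x)$ for $x\ge\eta$, so that
\begin{equation}\label{power}
V(y)\ge c\,(y/x)^{\kappa}V(x),\qquad y\ge x\ge\eta,
\end{equation}
with $c,\kappa>0$ depending on $\eta$.

\begin{lemma}\label{lemG}
Assume (\ref{macro}). Let $a_n\to\infty$ and $b_n/a_n\to0$. Suppose that for some $\delta>0$ we have
$\dev(a_n,h)\le1/10$ whenever $b_n\le h\le\delta a_n$. Then for large $n$ the functions $W_{a_n,b_n}$ are
uniformly bounded on compact sets and satisfy (\ref{low}).
\end{lemma}

\begin{proof}
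We may take $\delta\le1/4$. Drop the index $n$, and put $\omega_\pm(h)=|V(a\pm h)-V(a)|$ and
$E=\omega_+(b)$. For $b\le h\le\delta a$ we have $0.9\le\omega_-(h)/\omega_+(h)\le1.1$ and
$1.9\le\omega_+(2h)/\omega_+(h)\le2.1$. By monotonicity,
\begin{equation}\label{grow}
c(h/b)^{1/2}\le\omega_\pm(h)/E\le C(h/b)^{3/2},\qquad b\le h\le\delta a .
\end{equation}
This gives both claims for $|u|\le\delta a/b$. For $u\le-\delta a/b$, (\ref{macro}) and (\ref{grow}) give
\[
W_{a,b}(u)\ge\frac{\inf V-V(a)}E\ge-\frac{C\omega_+(\delta a)}E\ge-C|u|^{3/2}.
\]
For $h\ge\delta a$, (\ref{macro}) at $x=a+h$ gives
$\omega_+(2h)-\omega_+(h)\ge cV(a+h)\ge c\,\omega_+(h)$. So $\omega_+(2h)\ge(1+c)\omega_+(h)$ for all
$h\ge b$, and $W_{a,b}(u)\ge cu^\kappa$ for all $u\ge1$.
\end{proof}

In the rest of this section we assume (R1) and (R2).

\begin{lemma}\label{lemlin}
Along any sequence with $h/x\to0$ and $h^2(V(x+h)-V(x))\ge1$, we have $W_{x,h}(u)\to u$ locally
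uniformly.
\end{lemma}

\begin{proof}
Fix $m$ and consider the increments of $V$ between consecutive points $x+jh/m$, $j\in\mathbb Z$. One of
those with $0\le j<m$ is at least $1/mh^2$. By (R2) its neighbours are asymptotic to it, and by induction
so is the increment for any fixed $j$. Hence $W_{x,h}(j/m)\to j/m$. The claim follows by monotonicity.
\end{proof}

Next we locate the edge. For $a\ge0$ let $b=b(a)$ be given by (\ref{defb}), and put $E=V(a+b)-V(a)$,
$\eps=\sqrt\beta/b$ and
\[
\Phi(a)=\beta(V(a)-\mu)-\log_+(1/\eps).
\]
Then $\Phi$ is continuous, and (\ref{defa}) says that $\Phi(a)=0$. Since $\beta E=\max(\eps^2,1)$, in the
variable $x=a+bu$ we have
\begin{equation}\label{scaled}
\beta(H-\mu)=-\eps^2\partial^2+\max(\eps^2,1)\,W_{a,b}+\log_+(1/\eps)+\Phi(a).
\end{equation}

\begin{lemma}\label{lemedge}
For every $D$ there is an $N_D$, independent of $\beta$, such that $\Phi(a)<0$ whenever $N>N_D$ and
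$a\le Db(a)$. Consequently (\ref{defa}) has a solution for large $N$, and $b/a\to0$ and $a\to\infty$ as
$N\to\infty$, uniformly in $\beta$ and in the choice of solution.
\end{lemma}

\begin{proof}
Suppose that $\Phi(a)\ge0$ and $a\le Db$, and write $W=W_{a,b}$. If $\eps<1$, (\ref{scaled}) gives
$K\le\eps\,e^{\eps^2\partial^2-W}$. If $\eps\ge1$, it gives $K\le e^{\partial^2-W}$, because
$(1+e^{\eps^2\lambda})^{-1}\le e^{-\lambda}$. In both cases (\ref{GT}) and (\ref{left}) show that
\begin{equation}\label{Nbound}
N\le\int_\R e^{-W}du\le\frac Cb\,e^{(V(a)+C)/E}\int_0^\infty e^{-V(x)/E}dx .
\end{equation}
Since $b^2V((D+1)b)\ge b^2E\ge1$, we have $b\ge b_D>0$. Applying (\ref{macro}) at $x=a+b/2$ we get
$V(a+b/2)\le C_DE$. Hence $V(a)\le C_DE$ and $E\ge V(b_D/2)/C_D$. By (\ref{power}) and $V(a+b)\ge E$, the
last integral in (\ref{Nbound}) is at most $C_D(a+b)$. So $N$ is bounded in terms of $D$.

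In particular $\Phi(0)<0$ for large $N$. For fixed $N,\beta$ and large $a$ we have $b(a)\le a$ by
(\ref{macro}), so $\Phi(a)\to\infty$ by (\ref{power}). Thus $\Phi$ has a zero, and at every zero
$b/a\to0$ uniformly. Then $1\le b^2V(2a)$ forces $a\to\infty$.
\end{proof}

\begin{proof} (Theorem \ref{main}, (a)$\Rightarrow$(b)$\Rightarrow$(c)).
Assume (a). It is enough to show that every sequence $(N,\beta)$ with $N\to\infty$ has a subsequence along
which the distance in (\ref{unif}) tends to $0$. Let $\Phi(a)=0$ and $W_N=W_{a,b}$. For all $h\ge b$ we
have $h^2(V(a+h)-V(a))\ge1$. By lemmas \ref{lemedge} and \ref{lemlin}, $W_N(u)\to u$ locally uniformly.
By lemma \ref{lemlin} again, the hypothesis of lemma \ref{lemG} holds for some $\delta$. So $W_N\to u$
regularly.

Pass to a subsequence along which $\eps$ converges in $[0,\infty]$. If $\eps\to0$, then by (\ref{scaled})
we are in the situation of proposition \ref{propT}. Otherwise
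\[
\beta(H-\mu)=\eps^2\big(-\partial^2+\max(1,\eps^{-2})W_N+\eps^{-2}\log_+(1/\eps)\big),
\]
and we are in the situation of proposition \ref{propQ}. In both cases the limiting potential is affine. By
proposition \ref{propC}, the $k$ rightmost particles of the canonical ensemble converge in total variation,
in the variable $u$.

Now replace $V$ by its chord $\mu+F(x-x_0)$, keeping $\beta$ and $\mu$. In (\ref{scaled}) this replaces
$W_N$ by $u$, so by the same propositions the corresponding determinantal process has the same limit. In
the variable $x=x_0+\ell v$ the new operator is $\alpha(-\partial^2+v)$, by (\ref{const}). Hence this
process is exactly $x_0+\ell\,\Xi_\alpha$. The triangle inequality gives (b).

Finally assume (b), and pass to a subsequence along which $\alpha$ converges in $[0,\infty]$. If the limit
is positive, (c) follows from proposition \ref{propQ} with $W_n=u$. If it is zero, (c) follows from
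proposition \ref{propT} with $W_n=u$ and $\eps_n=\alpha^{3/2}$, after the change of variable
$\alpha v=u-\log\eps_n$.
\end{proof}

\section{General traps: necessity}\label{sect6}

In this section we assume (c). We first let the temperature be so high that the particles are independent,
which gives information about $V$ on scales comparable with $x$. We then tune $N$ and $\beta$ to the
largest scale on which $V$ fails to be nearly affine.

\begin{lemma}\label{lemcl}
If {\rm(c)} holds, then $V$ satisfies {\rm(R1)} and {\rm(R2$'$)}.
\end{lemma}

\begin{proof}
Put $Z_+=\int_0^\infty e^{-\beta V}$ and, for $x\ge0$,
\[
T_\beta(x)=\frac1{Z_+}\int_x^\infty e^{-\beta V},\qquad
m_\beta(x)=e^{\beta V(x)}\int_x^\infty e^{-\beta V}.
\]

\emph{The classical limit.} Fix $N$ and let $\beta\to0$. Let $\phi=e^{-\beta H}$ and $Z=\Tr\phi$. Then
$Z\to\infty$ and $\Tr\phi^2\le CZ$. The constant $Z_N$ in (\ref{can}) is the sum of all ordered products
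of $N$ eigenvalues of $\phi$ with distinct indices, so
$Z_N\ge Z^N-\binom N2Z^{N-2}\Tr\phi^2=(1-o(1))Z^N$. By Hadamard's inequality, $\PP_{N,\beta}$ is therefore
within $o(1)$ in total variation of the law of $N$ independent points with density $\phi(x,x)/Z$.

Let $r=\sqrt\beta\,\|B\|_\infty$. In the formula (\ref{FK}) for $\phi(x,x)$, the variable under the
expectation is bounded, and for $x\ge r$ it lies between $e^{-\beta V(x+r)}$ and $e^{-\beta V(x-r)}$. Hence
\[
\int_0^\infty\big|\sqrt{4\pi\beta}\,\phi(x,x)-e^{-\beta V(x)}\big|\,dx\le C\,\EE r\to0 .
\]
Put $\vartheta=Z_+/(\sqrt{4\pi\beta}\,Z)$. By this estimate, (\ref{GT}) and (\ref{left}), we have
$c\le\vartheta\le2$ for small $\beta$. So there is a $\beta_0(N)>0$ with the following property. For
$\beta\le\beta_0(N)$, the measure $\PP_{N,\beta}$ is within $1/N$ of the law of $N$ independent points, each
of which exceeds $x$ with probability $\vartheta T_\beta(x)+O(N^{-2})$, uniformly in $x\ge0$.

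Take any sequence with $N\to\infty$ and $\beta\le\beta_0(N)$, and a subsequence as in (c), with rescaling
$x=a+bt$. The number of points above a level $t$ is asymptotically binomial, so its limit is Poisson. For
$\alpha>0$ the number of points of $\Xi_\alpha$ above $t$ has variance smaller than its mean. Hence
$\alpha=0$. Since $\PP[x_1\le0]\to0$, we have $a+bt>0$ eventually for each $t$, so $b/a\to0$, and
$N\vartheta T_\beta(a+bt)\to e^{-t}$. These functions are convex, so their derivatives converge too:
\begin{equation}\label{dens}
N\vartheta\,b\,e^{-\beta V(a+bt)}/Z_+\to e^{-t}\quad\text{locally uniformly}.
\end{equation}

\emph{Proof of} (R2$'$). For $x>0$,
\begin{equation}\label{odds}
\frac{T_\beta(x)}{1-T_\beta(x)}=\frac{m_\beta(x)}{\int_0^xe^{\beta(V(x)-V(y))}dy}\le\frac{m_\beta(x)}x .
\end{equation}
The middle expression shows that $T_\beta(x)$ decreases strictly and continuously from $1$ to $0$ as
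$\beta$ increases. Given $p\in(0,1)$, define $\beta=\beta(p,x)$ by $T_\beta(x)=p$, and let
$m=m(p,x)=m_\beta(x)$. Then $m$ is continuous in $p$, $m\ge px$, and $\beta\to0$ as $x\to\infty$,
uniformly for $p$ bounded away from $0$. We claim that
\begin{equation}\label{err}
\lim_{N\to\infty}\limsup_{x\to\infty}\sup_{1/N\le p\le2/N}
\Big(\frac mx+\max_{|t|\le5}\big|\beta(V(x+mt)-V(x))-t\big|\Big)=0 .
\end{equation}
If not, the bracket stays away from $0$ along a sequence with $N\to\infty$ and $\beta\le\beta_0(N)$. Along
the subsequence found above, $(x-a)/b$ is bounded because $c\le N\vartheta T_\beta(x)\le4$. Then
(\ref{dens}) gives $m/b\to1$ and $\beta(V(x+bt)-V(x))\to t$ locally uniformly, while $b/x\to0$. This is a
contradiction.

Given $\eta$, (\ref{err}) provides a $p_0$ such that, for every $p_1<p_0$ and all large $x$,
$\dev(x,m(p,x))<\eta$ for $p_1\le p\le p_0$. Given $\delta'$, it provides a $p_1<p_0$ with
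$m(p_1,x)\le\delta'x$ for large $x$. Since $m(p_0,x)\ge p_0x$, every $h\in[\delta'x,p_0x]$ equals $m(p,x)$
for some $p\in[p_1,p_0]$. This is (R2$'$) with $\delta=p_0$.

\emph{Proof of} (R1). Let $D(x)=V(x)-V(x/2)$. By (\ref{err}) we can fix $p$ and $\bar x$ so that
$m\le x/10$ and $\beta D(x)\ge4$ for $x\ge\bar x$. By the equality in (\ref{odds}),
$ye^{\beta(V(x)-V(y))}\le x/p$ for $0<y\le x$. Choose an integer $J$ with $\log(1/p)+J\log2\le J$. Then for
$x\ge\bar x$,
\[
\sum_{j=0}^{J-1}D(2^{-j}x)=V(x)-V(2^{-J}x)\le\frac J\beta\le\frac J4D(x).
\]
Hence there is an $x'=2^{-j}x$, $1\le j<J$, with $D(x')\le D(x)/4$ and $V(x)-V(x')\le JD(x)/4$. Iterating
until we fall below $\bar x$, we get $V(x)\le V(\bar x)+JD(x)/3$. Thus $V(x/2)\le(1-1/J)V(x)$ for large
$x$, which implies (R1).
\end{proof}

\begin{proof} (Theorem \ref{main}, (c)$\Rightarrow$(a)).
It remains to prove (R2). Suppose that it fails. Then there are $0<\eta\le1/10$ and a sequence $(a_n,h_n)$
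with
\[
h_n/a_n\to0,\qquad h_n^2\big(V(a_n+h_n)-V(a_n-h_n)\big)\ge c,\qquad\dev(a_n,h_n)\ge\eta .
\]
The first two conditions force $a_n\to\infty$. Take $\delta$ from (R2$'$) for this $\eta$, and let $b_n$ be
the largest $h\in[h_n,\delta a_n]$ with $\dev(a_n,h)\ge\eta$. By (R2$'$), $b_n/a_n\to0$. By continuity,
\begin{equation}\label{bad}
\dev(a_n,b_n)=\eta,
\end{equation}
and $\dev(a_n,h)\le\eta$ for $b_n\le h\le\delta a_n$. Lemmas \ref{lemcl}, \ref{lemM} and \ref{lemG} apply
to $W_n=W_{a_n,b_n}$. By Helly's theorem we may assume that $W_n\to W$ regularly, with $W$ nondecreasing.
We will show that $W$ is affine. Then $W_n\to W$ locally uniformly by monotonicity, and $W(u)=u$ because
$W_n(0)=0$ and $W_n(1)=1$. This contradicts (\ref{bad}).

\emph{Choice of $N$ and $\beta$.} Let $\beta_n=1/(V(a_n+b_n)-V(a_n))$ and $\eps_n=\sqrt{\beta_n}/b_n$. Since
$b_n\ge h_n$, (\ref{bad}) gives $\eps_n^{-2}\ge c/3$. So we may assume that $\eps_n\to\eps\in[0,\infty)$. In
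the variable $x=a_n+b_nu$, the kernels (\ref{gc}) at inverse temperature $\beta_n$ are
\[
K_{n,t}=\big(1+\eps_n^{-1}e^{\mathcal H_n+t}\big)^{-1},\qquad
\mathcal H_n=-\eps_n^2\partial^2+W_n,\quad t\in\R .
\]
Put $\sigma_{n,t}^2=\Tr K_{n,t}(1-K_{n,t})$. We claim that $\sigma_{n,0}\to\infty$. If $\eps=0$, this follows
from proposition \ref{propT}, since $W\le0$ on $(-\infty,0)$.

If $\eps>0$, it suffices to show that the number of eigenvalues of $\mathcal H_n$ in $[1,2)$ tends to
infinity. Fix $U\ge2$. Imposing Dirichlet conditions at $-U$ and $0$ changes this number by $O(1)$, so we
may count Dirichlet eigenvalues on $[-U,0]$. For $\lambda=1,2$ and large $n$, the function
$Q=(\lambda-W_n)/\eps_n^2$ is positive, continuous and monotone on this interval. The Pr\"ufer angle of a
solution of $\psi''=-Q\psi$, given by $\tan\theta=\sqrt Q\,\psi/\psi'$, satisfies
$d\theta=\sqrt Q\,du+\frac14\sin2\theta\,d\log Q$. By Sturm's theorem and (\ref{low}), the number of
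Dirichlet eigenvalues below $\lambda$ is therefore $\pi^{-1}\int_{-U}^0\sqrt Q\,du+O(\log U)$. Using
(\ref{low}) again, the number in $[1,2)$ is at least
\[
c\int_{-U}^0(1+|u|)^{-3/4}du-C\log U .
\]
This is unbounded in $U$, which proves the claim.

We have $\frac d{dt}\Tr K_{n,t}=-\sigma_{n,t}^2$ and $\sigma_{n,t}^2\ge e^{-|t|}\sigma_{n,0}^2$. Hence there
are $t_n\to0$ such that $N_n=\Tr K_{n,t_n}$ is an integer, and $N_n\ge\sigma_{n,t_n}^2\to\infty$. By
propositions \ref{propQ}--\ref{propC}, the particles under $\PP_{N_n,\beta_n}$ converge, in the variable
$u$ and on every half-line, to a process $\zeta$. If $\eps=0$, it is the Poisson process with density
$(4\pi)^{-1/2}e^{-W}$. If $\eps>0$, it is determinantal with the continuous real kernel
\[
K_\infty=\big(1+\eps^{-1}e^{-\eps^2\partial^2+W}\big)^{-1}.
\]
In both cases $\zeta$ has infinitely many points, because $W\le0$ on $(-\infty,0)$. In the second case this
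follows from the min-max principle with disjointly supported test functions, which gives
$\Tr K_\infty=\infty$.

\emph{Identification of $W$.} Apply (c) to the sequence $(N_n,\beta_n)$, and the convergence of types
theorem to the rightmost particle. We find that $\zeta$ is an increasing affine image of some $\Xi_\alpha$.
The two-point function factorizes for a Poisson process, but not for a determinantal process with a nonzero
continuous symmetric kernel. Hence $\eps=0$ if and only if $\alpha=0$. In that case the densities agree, and
$W$ is affine almost everywhere.

Let $\eps>0$, and let $M$ be the kernel of the affine image of $\Xi_\alpha$. The one- and two-point
functions give $K_\infty(u,u)=M(u,u)>0$ and $K_\infty(u,v)^2=M(u,v)^2$. By continuity, $K_\infty=M>0$ in a
neighbourhood of the diagonal. Each of these kernels commutes with its Schr\"odinger operator, so in the
sense of distributions
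\[
\eps^2(\partial_u^2-\partial_v^2)K_\infty=(W(u)-W(v))K_\infty,\qquad
(\partial_u^2-\partial_v^2)M=c\,(u-v)M,
\]
for some $c>0$. Therefore $W(u)-W(v)=c\,\eps^2(u-v)$ for almost all $(u,v)$ near the diagonal, and again $W$
is affine almost everywhere. Being monotone, it is affine. This completes the proof of theorem \ref{main}.
\end{proof}

\end{document}
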